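\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=26mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\N}{\mathbb N}
\newcommand{\cH}{\mathcal H}
\newcommand{\DD}{\mathsf D}
\newcommand{\sE}{\mathscr E}
\newcommand{\dimH}{\dim_{\rm H}}

\title[Digit sets and return-time spectra]{Digit sets and the dimension
transition for macroscopic return-time spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Can one construction prescribe both the macroscopic spectrum and the
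counting function of the return times of an orbit? We show that it can,
and obtain a short self-contained proof of J.~Li's zero/full Hausdorff
dimension transition for first-return branches that contract like
$e^{-n^\delta}$. An admissible spectrum $h$ is realized by the integers
whose free binary digits are distributed according to $\theta h(\theta)$.
Overwriting short pieces of this set by arbitrary bounded returns fixes
the counting function and supplies the dimension. The argument needs
neither a guard branch nor finite-subsystem approximation, and it applies
to regularly varying counting laws $f$: the level has full dimension if
$f(t)/t^\delta\to\infty$, and dimension zero otherwise. Li's
classification, realization and affine energy theorems follow as well.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}
\subsection{Return times, spectra, and initial points}
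Let $T:X\to X$ be a map and let $Y\subset X$ be a compact interval. For
$y\in Y$ write
\[
 R(y)=\{n\ge1:T^ny\in Y\},\qquad N_y(t)=\#(R(y)\cap[1,t]).
\]
When $N_y(t)=o(t)$, the size of $R(y)$ is better measured by a dimension
than by a frequency. Barlow and Taylor \cite{BT} developed a Hausdorff
dimension for such unbounded sets. Li and Xi \cite{LX} extended it to the
macroscopic intermediate dimensions $\DD^\pm_\theta$, $0\le\theta\le1$,
which are large-scale analogues of the intermediate dimensions of
Falconer, Fraser and Kempton \cite{FFK}. We recall them in
Section~\ref{sec:digits}. A set $R\subset\N$ \emph{has spectrum $h$} if
$\DD^-_\theta(R)=\DD^+_\theta(R)=h(\theta)$ for all $\theta\in[0,1]$.

Li \cite{Li} found that, under stretched-exponential contraction, the
points with a given return-time spectrum form a set of either zero or
full dimension, and that a second transition occurs at the threshold.
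The proof in \cite{Li}, the only one we know, writes $h$ as a supremum of
countably many supporting curves. It builds a micro-packet of free blocks
for each curve and cycles through these packets with uniform estimates.
The endpoint $h(1)=1$ and the exact counting laws need further
constructions.

Two observations replace all of these. First, for an admissible $h$ the
function $\theta h(\theta)$ is nondecreasing and $1$-Lipschitz. It is
therefore the profile of logarithmic covering numbers of a single binary
digit set, and this set has spectrum $h$. Second, one may write runs of
arbitrary bounded returns \emph{over} the digit set. Every point erased
in this way stays within bounded distance of a return, so the lower
bound for the spectrum survives. The runs can then be chosen solely to
give the desired count.

\subsection{Main results}
We work in the setting of \cite{Li}. The first-return map to $Y$ has full
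branches $Y_n$, $n\ge1$, with disjoint interiors and $C^1$ inverses
$\psi_n:Y\to Y_n$. For a word $w=n_1\cdots n_k$ put
$\psi_w=\psi_{n_1}\circ\cdots\circ\psi_{n_k}$ and
$\rho_w=\inf_Y|\psi_w'|>0$. The following two conditions are assumed
whenever $T$ is involved.
\begin{enumerate}[leftmargin=3em]
\item[(R)] The first-return time on the interior of $Y_n$ is $n$.
\item[(G1)] $\sup_n\|\psi_n'\|_\infty<1$, and
$\|\psi_w'\|_\infty\le e^D\rho_w$ for a constant $D$ and all words $w$.
\end{enumerate}
Let $\pi:\N^\N\to Y$ be the coding map, let $K=\pi(\N^\N)$, and let
$K_\infty$ consist of the points of $K$ that return infinitely often.
Apart from the countably many endpoints of the intervals $\psi_w(Y)$,
each $y=\pi(\tau_1\tau_2\cdots)$ lies in $K_\infty$ and has return times
$t_k=\tau_1+\cdots+\tau_k$. Stretched-exponential contraction means that,
for some $0<\delta<1$ and $c,C>0$,
\begin{equation}\label{eq:stretched}
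 e^{-Cn^\delta}\le|\psi_n'(y)|\le Ce^{-cn^\delta}\qquad(n\ge1,\ y\in Y).
\end{equation}

A function $h:[0,1]\to[0,1]$ is \emph{scale-admissible} if $h(\theta)$
and $\theta(1-h(\theta))$ are both nondecreasing. An example, for
$0<a<1$, is $\varphi_a(\theta)=\max\{0,1-(1-a)/\theta\}$ with
$\varphi_a(0)=0$. Put
\begin{align*}
 \sE(h)&=\{y\in K_\infty:N_y(t)=o(t),\ R(y)\text{ has spectrum }h\},\\
 \sE(h,f)&=\{y\in K_\infty:N_y(t)\sim f(t),\ R(y)\text{ has spectrum }h\}.
\end{align*}
Our aim is the following transition theorem.

\begin{maintheorem}[{Li \cite[Theorem~C]{Li}}]\label{main:Li}
Assume \textup{(R)}, \textup{(G1)} and \eqref{eq:stretched}.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item For scale-admissible $h$, the set $\sE(h)$ has Hausdorff dimension
$0$ if $h(1)<\delta$, and $\dimH K$ if $h(1)\ge\delta$.
\item Let $f(t)=c_0t^\delta(\log t)^\beta$ with $c_0>0$ and
$\beta\in\mathbb R$. Then $\sE(\varphi_\delta,f)$ is nonempty. Both this
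set and $\{y\in K_\infty:N_y(t)\sim f(t)\}$ have Hausdorff dimension $0$
if $\beta\le0$, and $\dimH K$ if $\beta>0$.
\end{enumerate}
\end{maintheorem}

The statement in \cite{Li} also assumes a condition (G2), which asks for
an interior guard branch and for approximation of $\dimH K$ by finite
subsystems. We do not use it.

It is no harder to treat general counting laws. A \emph{gauge of index
$b\in[0,1]$} is a nondecreasing function $f$, defined for large $t$, with
\begin{equation}\label{eq:gauge}
 f(t)\to\infty,\qquad \frac{f(at)}{f(t)}\to a^b\quad(a>0),\qquad
 f(t)\le t\,2^{-\sqrt{\log_2t}}.
\end{equation}
By monotonicity, the middle condition gives $f(t)=t^{b+o(1)}$,
$f(2t)\asymp f(t)$, and $f(t')\sim f(t)$ whenever $t'\sim t$. In
particular the last condition is a restriction only when $b=1$. Besides
the functions in Theorem~\ref{main:Li}(ii), we use the gauges
\[
 f_b(t)=t^b\,2^{\sqrt{\log_2t}}\quad(0\le b<1),\qquad
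 f_1(t)=t\,2^{-\sqrt{\log_2t}}.
\]

\begin{maintheorem}\label{main:joint}
Assume \textup{(R)}, \textup{(G1)} and \eqref{eq:stretched}. Let $h$ be
scale-admissible and let $f$ be a gauge of index $b=h(1)>0$. Then
$\sE(h,f)$ is nonempty, and
\[
 \dimH\sE(h,f)=\dimH\{y\in K_\infty:N_y(t)\sim f(t)\}=
 \begin{cases}
 \dimH K,&\text{if }f(t)/t^\delta\to\infty,\\
 0,&\text{otherwise.}
 \end{cases}
\]
\end{maintheorem}

Several ingredients come from earlier work. From \cite{Li} we keep the
zero-dimension argument (Theorems~4.1 and~4.16 there), the use of long
free runs to pay for prescribed returns, and separation at the first
differing block (Lemma~3.1). Digit sets of constant density, with a
dyadic count of their gaps, appear in \cite[Lemma~4.9]{Li}. Banaji and
Rutar \cite{BR} realized the intermediate dimensions of bounded sets by
prescribing the covering numbers of homogeneous Moran sets, and
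Lemma~\ref{lem:spectrum} is in the same spirit. The scale
$2^{n-\sqrt n}$ produces a jump at $\theta=0$ in \cite[Example~2.7]{LX}.
Inserting large digits into bounded sequences is a standard method; see
Wu and Xu \cite{WX}. Takahasi \cite[Section~2.3]{Tak} obtains separation
by discarding every other cylinder, as we do.

\subsection{Organization}
Section~\ref{sec:digits} defines the digit sets and estimates their
spectra and gaps. Section~\ref{sec:orbits} turns them into orbits.
Section~\ref{sec:transition} completes the proofs of
Theorems~\ref{main:Li} and~\ref{main:joint}. No result of \cite{Li} or
\cite{LX} is assumed. Corollaries~\ref{cor:A} and~\ref{cor:B} and
Section~\ref{sec:energy} are not needed for these proofs; they recover
Theorems~A, B and~D of \cite{Li}. We do not revisit the nonlinear pressure
formulas of \cite[Section~6]{Li}.

\medskip
\noindent\textbf{Asymptotic notation.}
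Constants implied by $\lesssim$, $\gtrsim$ and $\asymp$ may depend on the
fixed data, but never on a scale or on the choice of free blocks. We
write $|U|$ for the diameter of a set and $|w|$ for the length of a word.

\section{Digit sets and macroscopic spectra}\label{sec:digits}
Let $S_n=[2^{n-1},2^n)\cap\N$. For $R\subset\N$ and $n\ge N$, let
$\cH^{s,\theta}_{n,N}(R)$ be the infimum of $\sum_i(r_i/2^n)^s$ over
covers of $R\cap S_n$ by balls with centres in $S_n$ and radii
$1\le r_i\le2^{n-N\theta}$. Put
$\cH^{s,\theta}_N=\sum_{n\ge N}\cH^{s,\theta}_{n,N}$. Following \cite{LX},
\[
 \DD^+_\theta(R)=\inf\Bigl\{s\ge0:
 \limsup_{N\to\infty}N^{-1}\log\cH_N^{s,\theta}(R)\le0\Bigr\},
\]
and $\DD^-_\theta(R)\le\DD^+_\theta(R)$ is defined with $\liminf$ in place
of $\limsup$.

\subsection{The digit set and the grid}\label{sec:skeleton}
Fix a scale-admissible $h$ and a gauge $f$ of index $b=h(1)$. Fix also a
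nondecreasing sequence of integers $m_n\to\infty$, with $m_n\le n$, such
that
\begin{equation}\label{eq:slow}
 n^22^{b_nn}=o(f(2^n)),\qquad\text{where }b_n=(1-1/m_n)b.
\end{equation}
If $b>0$, then \eqref{eq:slow} holds for every constant sequence, and
hence whenever $m_n$ grows slowly enough. For $f_b$, $0\le b\le1$, and for
$c_0t^\delta(\log t)^\beta$, one can take $m_n=\lceil\log n\rceil$.
From now on $n\ge n_0$, where $n_0$ is large.

Both $\theta h(\theta)$ and $\theta-\theta h(\theta)$ are nondecreasing,
so $\theta h(\theta)$ is $1$-Lipschitz. Hence
\[
 g_n(x)=\Bigl(1-\frac1{m_n}\Bigr)
 \max\bigl\{xh(0),\ xh(x/n)-\sqrt n\bigr\},\qquad 0\le x\le n,
\]
is nondecreasing and $1$-Lipschitz, with $g_n(0)=0$ and $g_n(1)<1$. The
maximum allows for a jump of $h$ at zero. We shall use the bounds
\begin{equation}\label{eq:gupper}
 g_n(x)\le xh(x/n),\qquad g_n(x)\le b_nx,\qquad
 g_n(x)\le xh(0)\ \text{ if }x\le\sqrt n.
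\end{equation}
Define the \emph{digit set} $Q_n\subset S_n$ and the \emph{grid}
$G_n\subset S_n$ by
\begin{align*}
 Q_n&=\Bigl\{2^{n-1}+\sum_{k=2}^nd_k2^{n-k}:d_k\in\{0,1\},\
   d_k=0\text{ if }\lfloor g_n(k)\rfloor=\lfloor g_n(k-1)\rfloor\Bigr\},\\
 G_n&=\bigl\{2^{n-1}+\lfloor i2^{n-1}/m_n\rfloor:0\le i<m_n\bigr\}.
\end{align*}
A \emph{$k$-cell} at level $n$ is a dyadic interval
$[i2^{n-k},(i+1)2^{n-k})$. Among the first $k$ binary digits exactly
$\lfloor g_n(k)\rfloor$ are free. Thus, for $0\le k\le n$,
\begin{equation}\label{eq:cells}
 Q_n\text{ meets exactly }2^{\lfloor g_n(k)\rfloor}\ k\text{-cells, each
 in the same number of points.}
\end{equation}

\subsection{Spectrum and gaps}
The first lemma computes the spectrum of any set obtained from the $Q_n$
by overwriting a short interval at each grid point.

\begin{lemma}\label{lem:spectrum}
Let $R\subset\N$ and $M\ge1$. Suppose that, for all large $n$,
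\begin{enumerate}[label=\textup{(\alph*)},leftmargin=*]
\item $R\cap S_n\subset Q_n\cup\bigcup_{z\in G_n}[z,z+Mf(2^n)]$;
\item every point of $Q_n$ is within distance $M$ of $R\cap S_n$.
\end{enumerate}
Then $R$ has spectrum $h$.
\end{lemma}
\begin{proof}
\emph{Upper bound.} Let $s>h(\theta)$. By (a) and \eqref{eq:cells},
$R\cap S_n$ meets at most $2^{g_n(k)}+m_n(2+Mf(2^n)2^{k-n})$ $k$-cells.
Use one ball of radius $2^{n-k}$ for each. This gives
\begin{equation}\label{eq:cover}
 \cH^{s,\theta}_{n,N}(R)\lesssim
 n2^{-sk}\bigl(2^{g_n(k)}+f(2^n)2^{k-n}\bigr)\qquad(N\theta\le k\le n).
\end{equation}
If $\theta>0$, take $k=\lceil\theta n\rceil$. Then
$g_n(k)\le\theta h(\theta)n+1$ by \eqref{eq:gupper}. Also
$f(2^n)2^{k-n}=2^{(b-1+\theta)n+o(n)}$, and
$b-1+\theta\le\theta h(\theta)$ because $\theta(1-h(\theta))\le1-b$. So
\eqref{eq:cover} is at most $2^{-\theta(s-h(\theta))n+o(n)}$. If
$\theta=0$, take $k=\lfloor\sqrt n\rfloor$. Then $g_n(k)\le kh(0)$, and
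$f(2^n)2^{k-n}\le1$ by \eqref{eq:gauge}. So \eqref{eq:cover} is
$\lesssim n2^{-(s-h(0))\sqrt n}$. Both bounds are summable in $n$ and
independent of $N$. Hence $\cH_N^{s,\theta}(R)\to0$, and
$\DD^+_\theta(R)\le h(\theta)$.

\emph{Lower bound.} Let $0\le s<s'<h(\theta)$. In a cover allowed for
$\cH^{s,\theta}_{n,N}(R)$, write $2^{n-k_i}\le r_i<2^{n-k_i+1}$, so that
$N\theta\le k_i\le n$. By (b), the concentric balls of radii $r_i+M$ cover
$Q_n$. The $i$th of them meets $O(M)$ $k_i$-cells, so \eqref{eq:cells}
gives $\sum_i2^{-g_n(k_i)}\gtrsim1$. Since $r_i/2^n\ge2^{-k_i}$, we obtain
\[
 \cH^{s,\theta}_{n,N}(R)\gtrsim\min_{N\theta\le k\le n}2^{g_n(k)-sk}.
\]
If $\theta=0$, then $g_n(k)\ge sk$ for large $n$ and all $k$, so
$\cH_N^{s,0}(R)=\infty$. If $\theta>0$, take $n=N$ large. Then
$g_N(k)\ge s'k-\sqrt N$ for $k\ge N\theta$, so
$\cH_N^{s,\theta}(R)\gtrsim2^{(s'-s)\theta N-\sqrt N}$. In both cases
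$\liminf_N N^{-1}\log\cH_N^{s,\theta}(R)>0$. Hence
$\DD^-_\theta(R)\ge h(\theta)$.
\end{proof}

The prescribed return times will be taken from the \emph{skeleton}
\[
 \Gamma=\bigcup_{n\ge n_0}(Q_n\cup G_n)=\{x_1<x_2<\cdots\},\qquad x_0=0.
\]
The second lemma bounds its size and the cost of its gaps.

\begin{lemma}\label{lem:gaps}
For $0<\delta<1$,
\[
 \#(\Gamma\cap[1,2^n])\lesssim n^22^{b_nn},\qquad
 \sum_{i\ge1:\,x_i\le2^n}(x_i-x_{i-1})^\delta
 \lesssim m_n2^{\delta n}+n^22^{b_nn}.
\]
\end{lemma}
\begin{proof}
By \eqref{eq:gupper} and \eqref{eq:cells}, $\Gamma\cap S_j$ meets at most
$2^{b_jk}+m_j$ $k$-cells at level $j$. Taking $k=j$ and summing over
$j\le n$ gives the first bound.

Since $2^j\in\Gamma$, a gap starting in $S_j$ has length in
$[2^{j-k},2^{j-k+1})$ for some $1\le k\le j$. At most one gap of such
length starts in any given $k$-cell. The gaps starting in $S_j$ therefore
contribute
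\[
 \lesssim\sum_{k=1}^j(2^{b_jk}+m_j)2^{\delta(j-k)}
 \lesssim m_j2^{\delta j}+2^{\delta j}\sum_{k=1}^j2^{(b_j-\delta)k}.
\]
If $b\le\delta$, then $b_j-\delta\le-\delta/m_j$, and the last sum is
$O(m_j)$. If $b>\delta$, then $b_j\ge\delta$ for large $j$, and the last
sum is at most $j2^{(b_j-\delta)j}$. Now sum over $j\le n$.
\end{proof}

The static classification is already at hand.

\begin{corollary}[{\cite[Theorem~A]{Li}}]\label{cor:A}
A function $h:[0,1]\to[0,1]$ is the spectrum of a subset of $\N$ of
density zero if and only if it is scale-admissible.
\end{corollary}
\begin{proof}
If $h$ is scale-admissible, take $f=f_b$. Then $\Gamma$ has spectrum $h$
by Lemma~\ref{lem:spectrum}, and density zero by Lemma~\ref{lem:gaps} and
\eqref{eq:slow}.

For the converse we recall the argument of \cite[Proposition~2.6]{LX}.
A spectrum is nondecreasing by definition. Let $0<\theta<\theta'\le1$ and
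$h(\theta)<s<1$, and define $s'>s$ by $\theta'(1-s')=\theta(1-s)$. In a
cover allowed for $\cH^{s,\theta}_{n,N}$, replace each ball with
$u=r/2^n>v=2^{-N\theta'}$ by $O(u/v)$ balls of radius $2^nv$. As
$(u/v)v^{s'}=u2^{N\theta(1-s)}\le u^s$, we get
$\cH_N^{s',\theta'}\lesssim\cH_N^{s,\theta}$. So $h(\theta')\le s'$, and
letting $s\downarrow h(\theta)$ gives
$\theta(1-h(\theta))\le\theta'(1-h(\theta'))$. This inequality is trivial
if $\theta=0$ or $h(\theta)=1$.
\end{proof}

\section{Free blocks and dynamical realization}\label{sec:orbits}
\subsection{Separated blocks and insertions}
An \emph{$s$-family} is a finite set $W$ of words of a common length $L$,
called \emph{blocks}, together with a probability vector $(p_w)_{w\in W}$,
such that the intervals $\psi_w(Y)$ are pairwise disjoint and
$p_w\le\frac12\rho_w^s$. In particular $p_w\le\frac12$ and $\#W\ge2$.
Such families come directly from the definition of Hausdorff dimension.

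\begin{lemma}\label{lem:blocks}
An $s$-family exists if $s=0$ or $0<s<\dimH K$.
\end{lemma}
\begin{proof}
The intervals $\psi_w(Y)$ with $|w|=L$ cover $K$. Their lengths are at
most $e^D|Y|\rho_w$ and tend to zero uniformly as $L\to\infty$. If
$0<s<\dimH K$, then $K$ has infinite Hausdorff $s$-measure, so
$\sum_{|w|=L}\rho_w^s>4$ for large $L$. This also holds for $s=0$. Choose
finitely many of these words with $\sum\rho_w^s\ge4$. Their intervals have
disjoint interiors; number them from left to right. The odd-numbered
intervals are pairwise disjoint, and so are the even-numbered ones. One
of the two classes, say $W$, has $\Sigma=\sum_{w\in W}\rho_w^s\ge2$. Put
$p_w=\rho_w^s/\Sigma$.
\end{proof}

An \emph{insertion rule} assigns to each finite sequence of blocks
$w_1,\dots,w_k$, $k\ge0$, a word $u_k$, which may be empty (then
$\rho_{u_k}=1$). It defines a continuous map
\[
 \Pi:W^\N\to K,\qquad\Pi(w_1,w_2,\dots)=\pi(u_0w_1u_1w_2u_2\cdots).
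\]
Let $\mu$ be the product measure on $W^\N$ with marginals $(p_w)$. The
factor $\frac12$ in the definition of an $s$-family absorbs any
subexponential contraction due to the insertions.

\begin{lemma}\label{lem:insert}
The map $\Pi$ is injective. Suppose that
$\rho_{u_0}\cdots\rho_{u_k}\ge e^{-A(k)}$ for all choices of blocks, where
$A(k)=o(k)$. Then $\dimH\Pi(\Omega)\ge s$ whenever $\mu(\Omega)>0$.
\end{lemma}
\begin{proof}
Let $\eta>0$ be the least distance between two intervals $\psi_w(Y)$,
$w\in W$. If two block sequences first differ in position $k+1$, their
itineraries share the prefix $v=u_0w_1\cdots w_ku_k$ and continue with
different blocks. By the mean value theorem their images are at distance
at least $\eta\rho_v$. This proves injectivity.

Let $U\subset Y$ be closed. If $\Pi^{-1}U$ has at most one element, it is
$\mu$-null. Otherwise let $w_1,\dots,w_k$ be the longest prefix common to
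all its elements. Two of them differ in position $k+1$, so
$|U|\ge\eta e^{-A(k)}\rho_{w_1}\cdots\rho_{w_k}$. Therefore
\[
 \mu(\Pi^{-1}U)\le2^{-k}(\rho_{w_1}\cdots\rho_{w_k})^s
 \le2^{-k}e^{sA(k)}\eta^{-s}|U|^s\lesssim|U|^s.
\]
Every countable closed cover $(U_i)$ of $\Pi(\Omega)$ thus has
$\sum_i|U_i|^s\gtrsim\mu(\Omega)$.
\end{proof}

\subsection{Overwriting the skeleton}
We now give the one insertion rule used in this paper. Reading a letter
$n$ advances time by $n$.

\begin{proposition}\label{prop:rule}
Let $h$, $f$ and $(m_n)$ be as in Section~\ref{sec:skeleton}, and let $W$
be an $s$-family. For large $n_0$ there is an insertion rule with the
following properties.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item For every choice of blocks, the set $R$ of partial sums of the
itinerary has spectrum $h$, and $\#(R\cap[1,t])\sim f(t)$.
\item Suppose that $\gamma:\N\to[0,\infty)$ is nondecreasing and
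\begin{equation}\label{eq:cost}
 V_n:=\sum_{i\ge1:\,x_i\le2^n}\gamma(x_i-x_{i-1})=o(f(2^n)).
\end{equation}
Then the sum of $\gamma$ over the letters of $u_0,\dots,u_k$ is $o(k)$,
uniformly in the blocks.
\end{enumerate}
\end{proposition}
Condition \eqref{eq:cost} does not depend on $n_0$, since changing $n_0$
affects only finitely many gaps.
\begin{proof}
Start at time $0$ and repeat these two steps.
\begin{enumerate}[label=\arabic*.,leftmargin=*]
\item Insert the single letter that advances the time to the next point of
$\Gamma$.
\item If that point is a grid point $z$, read blocks until the total
number of blocks read since time $0$ is $\lceil f(z)/L\rceil$. Call this
the \emph{run} at $z$.
\end{enumerate}
Let $M$ be twice the largest sum of the letters of a block. The run at
$z\in G_n$ lasts at most $Mf(2^n)\le M2^{n-\sqrt n}$. The next grid point
is at most $2^n$, and its distance from $z$ is $2^{n-1}/m_n+O(1)$, where
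$m_n\le n$. So, for large $n_0$, each run ends before the next grid point.
In particular, every grid point is visited and every run stays in its
shell $S_n$. Moreover, the ratio of consecutive grid points tends to $1$.

(i) Every element of $R$ lies in $\Gamma$ or in a run, which gives
condition (a) of Lemma~\ref{lem:spectrum}. A point of $Q_n$ can be skipped
only by a letter of a run, and such letters are at most $M$. This gives
condition (b). Hence $R$ has spectrum $h$.

Let $z^-<z<z^+$ be consecutive grid points and let $z\le t<z^+$. Counting
block letters and inserted letters separately gives
\[
 f(z^-)\le\#(R\cap[1,t])\le f(z)+L+\#(\Gamma\cap[1,t]).
\]
Here $f(z^-)\sim f(z)\sim f(t)$, and the last term is $o(f(t))$ by
Lemma~\ref{lem:gaps} and \eqref{eq:slow}.

(ii) Each inserted letter ends at some $x_i$ and is at most
$x_i-x_{i-1}$, and different letters have different endpoints. Let the
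block $w_{k+1}$ belong to the run at $z\in G_n$. The index $n$ depends only
on $k$ and tends to infinity with $k$. The letters of $u_0,\dots,u_k$ end
by time $z$, so their total $\gamma$-weight is at most $V_n$. The run at
the preceding grid point $z^-\ge2^{n-2}$ is complete, so
$kL\ge f(z^-)\gtrsim f(2^n)$. Hence $V_n=o(k)$.
\end{proof}

\begin{corollary}\label{cor:level}
The set $\sE(h,f)$ is nonempty. If \eqref{eq:cost} holds for a
nondecreasing $\gamma$ with $\rho_n\ge e^{-\gamma(n)}$ for all $n$, then
$\dimH\sE(h,f)=\dimH K$.
\end{corollary}
\begin{proof}
Take an $s$-family from Lemma~\ref{lem:blocks} and the rule of
Proposition~\ref{prop:rule}. The set $\Pi(W^\N)$ is uncountable, and all
of its points other than the countably many cylinder endpoints lie in
$\sE(h,f)$. Under \eqref{eq:cost}, Lemma~\ref{lem:insert} gives
$\dimH\sE(h,f)\ge s$. Let $s\uparrow\dimH K$, and recall that
$\sE(h,f)\subset K$.
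\end{proof}

For slowly contracting branches, the cost condition is immediate.

\begin{corollary}[{\cite[Theorem~B]{Li}}]\label{cor:B}
If $-\log\rho_n\le C(1+\log(n+1))^q$ for some $C>0$ and $q\ge1$, then
$\dimH\sE(h)=\dimH K$ for every scale-admissible $h$.
\end{corollary}
\begin{proof}
Take $f=f_b$, $m_n=\lceil\log n\rceil$ and $\gamma(n)=C(1+\log(n+1))^q$.
The first bound of Lemma~\ref{lem:gaps} gives
$V_n\lesssim n^{q+2}2^{b_nn}=o(f_b(2^n))$. Apply
Corollary~\ref{cor:level}, noting that $\sE(h,f_b)\subset\sE(h)$.
\end{proof}

\section{The stretched-exponential transition}\label{sec:transition}
Assume \eqref{eq:stretched}, and write
$\Phi(w)=n_1^\delta+\cdots+n_k^\delta$ for $w=n_1\cdots n_k$. It remains
to supply the obstruction. The argument is that of
\cite[Theorems~4.1 and~4.16]{Li}.

\begin{lemma}\label{lem:obstruction}
For all $y\in K_\infty$ outside a set of Hausdorff dimension zero,
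\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item $\DD^+_1(R(y))\ge\delta$;
\item if $t_{k+1}/t_k\to1$, then $N_y(t)/t^\delta\to\infty$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $s>0$ and $B>0$, the upper bound in \eqref{eq:stretched} gives
\[
 \sum_{|w|=k,\ \Phi(w)\ge Bk}|\psi_w(Y)|^s
 \le|Y|^s\Bigl(e^{-csB/2}\,C^s\sum_{n\ge1}e^{-csn^\delta/2}\Bigr)^k.
\]
This is summable in $k$ when $B$ is large. A point for which
$\Phi(\tau_1\cdots\tau_k)/k$ is unbounded lies in these intervals for
infinitely many $k$. Such points therefore have zero Hausdorff
$s$-measure for every $s>0$. Discard them, together with the cylinder
endpoints.

For any remaining $y$ there is $B$ with $\Phi(\tau_1\cdots\tau_k)\le Bk$
for all $k$. Put $\tau_k^*=\max_{i\le k}\tau_i$. Then
$t_k\le(\tau_k^*)^{1-\delta}Bk$, and so
\begin{equation}\label{eq:count}
 N_y(t)+1=k\ge B^{-1}t^\delta\,(t_k/\tau_k^*)^{1-\delta}
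 \qquad(t_{k-1}\le t<t_k).
\end{equation}
If $t_{k+1}/t_k\to1$, then $\tau_k=o(t_k)$ and hence $\tau_k^*=o(t_k)$.
This proves (ii).

In general $\tau_k^*\le t_k$, so \eqref{eq:count} gives
$N_y(t)\gtrsim t^\delta$ for large $t$. Thus, for $s<s'<\delta$, infinitely
many shells $S_N$ contain at least $2^{s'N}$ returns. Only unit balls are
allowed in $\cH^{s,1}_{N,N}$, so $\cH_N^{s,1}(R(y))\gtrsim2^{(s'-s)N}$ for
these $N$. This proves (i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:joint}]
Nonemptiness is part of Corollary~\ref{cor:level}. Suppose that
$f(t)/t^\delta\to\infty$. Let $m_n\to\infty$ so slowly that
\eqref{eq:slow} holds and $m_n2^{\delta n}=o(f(2^n))$. Then
Lemma~\ref{lem:gaps} gives \eqref{eq:cost} for $\gamma(n)=Cn^\delta$.
By Corollary~\ref{cor:level}, $\sE(h,f)$ has dimension $\dimH K$, and so
does the larger set $\{y\in K_\infty:N_y(t)\sim f(t)\}$.

Suppose that $f(t)/t^\delta\not\to\infty$, and let $N_y(t)\sim f(t)$. For
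each $a>1$ we have $N_y(at)/N_y(t)\to a^b>1$, so $(t,at]$ contains a return
for all large $t$. Hence $t_{k+1}/t_k\to1$, while
$N_y(t)/t^\delta\not\to\infty$. Thus $y$ lies in the exceptional set of
Lemma~\ref{lem:obstruction}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:Li}]
If $h(1)<\delta$, then $\dimH\sE(h)=0$ by
Lemma~\ref{lem:obstruction}(i). If $b=h(1)\ge\delta$, then
$f_b(t)/t^\delta\to\infty$ and $\sE(h,f_b)\subset\sE(h)\subset K$, so
Theorem~\ref{main:joint} gives $\dimH\sE(h)=\dimH K$. Part (ii) is
Theorem~\ref{main:joint} for $h=\varphi_\delta$ and
$f(t)=c_0t^\delta(\log t)^\beta$.
\end{proof}

\section{Energy levels in the affine tower}\label{sec:energy}
The same rule also handles a prescribed mean energy; only the family of
blocks changes. Let $Z(\lambda)=\sum_{n\ge1}e^{-\lambda n^\delta}$ and fix
$\kappa>0$. In the affine tower of \cite{Li}, $Y=[0,1]$ is divided into
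consecutive intervals $Y_n$ of lengths
$\rho_n=Z(\kappa)^{-1}e^{-\kappa n^\delta}$, and the $\psi_n$ are affine.
Given $E>1$, let $\lambda>0$ be the solution of
$-Z'(\lambda)/Z(\lambda)=E$, and put
\[
 H=\lambda E+\log Z(\lambda),\qquad\Lambda=\kappa E+\log Z(\kappa),\qquad
 \mathscr A(E)=\{y\in K_\infty:\Phi(\tau_1\cdots\tau_k)/k\to E\}.
\]
Both $H$ and $\Lambda$ are positive.

\begin{theorem}\label{thm:energy}
Let $h$ be scale-admissible, and let $f$ be a gauge of index $h(1)$ with
$f(t)/t^\delta\to\infty$. In the affine tower,
\[
 \dimH\bigl(\mathscr A(E)\cap\sE(h,f)\bigr)=\dimH\mathscr A(E)=H/\Lambda.
\]
\end{theorem}

Theorem~D of \cite{Li} is the case $f(t)=c_0t^b$ with $\delta<b<1$ and
$h=\max\{d,\varphi_b\}$, for certain constants $0<d<b$.

\begin{proof}
Let $P(w)=Z(\lambda)^{-|w|}e^{-\lambda\Phi(w)}$. On words of a fixed
length this is the law of independent letters $n$ for which $n^\delta$ has
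mean $E$ and finite positive variance. For $|w|=k$,
\begin{equation}\label{eq:gibbs}
 \rho_w^s=P(w)\exp\bigl\{k(H-s\Lambda)+(\lambda-s\kappa)(\Phi(w)-kE)\bigr\}.
\end{equation}
Let $s>H/\Lambda$ and let $\varepsilon>0$ be small. By \eqref{eq:gibbs},
the sum of $\rho_w^s=|\psi_w(Y)|^s$ over the words with $|w|=k$ and
$|\Phi(w)-kE|\le\varepsilon k$ decays exponentially in $k$. Each point of
$\mathscr A(E)$ lies in one of these intervals for every large $k$. Hence
$\dimH\mathscr A(E)\le H/\Lambda$.

Let $0<s<H/\Lambda$. Let $W^\pm$ be the finite set of words of length $L$
that end in the letter $2$ and satisfy $0<\pm(\Phi(w)-LE)\le\sqrt L$. Since
$Y_2$ lies in the interior of $Y$, the intervals of $W=W^+\cup W^-$ are
pairwise disjoint. By the central limit theorem, $P(W^\pm)\gtrsim1$ as
$L\to\infty$. Let $p$ be the convex combination of $P(\,\cdot\mid W^+)$
and $P(\,\cdot\mid W^-)$ under which $\Phi$ has mean $LE$. Then
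$p_w\lesssim P(w)$, and \eqref{eq:gibbs} shows that $W$ is an $s$-family
for large $L$.

Apply Proposition~\ref{prop:rule}, with $(m_n)$ and $\gamma(n)=Cn^\delta$
as in the proof of Theorem~\ref{main:joint}. The letters of
$u_0,\dots,u_k$ have total energy $o(k)$, and hence number $o(k)$. By the
strong law, $\Phi(w_1\cdots w_k)/(kL)\to E$ for $\mu$-almost every block
sequence. So $\Pi$ maps a set of full measure into
$\mathscr A(E)\cap\sE(h,f)$, and Lemma~\ref{lem:insert} shows that this
intersection has dimension at least $s$.
\end{proof}

\end{document}
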